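\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\Tor}{\mathbf{T}}

\begin{document}

\title[The inverse problem for quantum first returns]
{The inverse problem for first returns: \\ FR-functions of finite open quantum systems, \\ quantum phase-type laws and renewal processes}
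\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first return statistics of a random, unitary or open quantum walk are collected in a generating function, its FR-function. It is known which functions arise from unitary and from self-adjoint operators, and the theorems of Berstel, Soittola and O'Cinneide tell which ones arise from finite Markov chains. We solve the corresponding problem for quantum channels in finite dimension.

A sequence of probabilities is the first return law of such a channel if and only if it is a finite sum of products $q(n)|a(n)|^2$, where $a$ and $q\ge0$ have rational generating functions and the poles of the latter are positive. The same description holds for the operator valued FR-function of a subspace and, with phase-type densities in place of $q$, for Lindblad evolutions. It comes from a structure theorem for arbitrary completely positive maps on matrices: all the iterates have a Kraus decomposition with a fixed number of terms, in which a classical chain generates the weights and a single matrix generates the Kraus operators.

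The location of the poles, which decides the classical problem, is thus replaced by a sum of squares condition. We deduce that every rational law with at most three poles is quantum, while a law with four poles need not be. We exhibit densities with three real exponents which are quantum exactly when a parameter is rational. We also determine all the renewal processes that have a finite hidden quantum Markov model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Generating functions of first returns have been the basic tool for the study of recurrence since P\'olya. For a unitary quantum walk monitored after each step, the generating function of the first return amplitudes is a Schur function \cite{GVWW,BGVW}. Gr\"unbaum and Vel\'azquez \cite{GV} brought the classical and the unitary theories together through the notion of FR-function. They also applied it to the open quantum walks of \cite{APSS} and to general iterated quantum channels, see also \cite{GLV}.

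Let $\mb T$ be a channel on a Hilbert space $\HH$, let $P$ be the orthogonal projection onto a subspace $\HH_0$, and put $Q=1-P$, $\mb P\rho=P\rho P$, $\mb Q\rho=Q\rho Q$. The returns to $\HH_0$ are described by
\begin{equation}\label{eq:F}
 \mb F(z)=\sum_{n\ge1}z^{n-1}\mb A_n,
 \qquad \mb A_n=\mb P\mb T(\mb Q\mb T)^{n-1}\mb P .
\end{equation}
This is the reduced FR-function of \cite[Sect.~10]{GV}, which we simply call the FR-function of $\HH_0$. Starting at a state $\rho$ on $\HH_0$, the first return takes place at time $n$ with probability $\tr\mb A_n\rho$. When $\HH_0$ is spanned by a pure state, the $\mb A_n$ are numbers, the {\bf first return law} of that state.

A central question about any class of evolutions is which FR-functions it produces. Unitary operators produce all the Schur functions, and self-adjoint operators produce all the matrix Nevanlinna functions up to a term in $z^{-1}$ \cite[Sect.~1 and 4]{GV}. Countable Markov chains produce every sequence of probabilities, and hence so do channels in infinite dimension. For these last two classes the real problem concerns finite systems. Their FR-functions are rational and have positive coefficients, but this is far from a characterization.

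For finite Markov chains the answer is classical. A non-negative sequence with a rational generating function can be written as $u\Pi^nv$, with $u$, $\Pi$, $v$ entrywise non-negative, if and only if it is an interleaving of sequences whose generating functions have at most one pole of minimal modulus. The necessity is due to Berstel \cite{Berstel}, and the sufficiency to Soittola \cite{Soittola} and to Katayama, Okamoto and Enomoto \cite{KOE}. In system theory this is the positive realization problem \cite{ADFB}. In probability it is the characterization of phase-type distributions, obtained in discrete and continuous time by O'Cinneide \cite{OC}.

Much less is known in the quantum case. The completely positive realization problem has its origin in the finitely correlated states of Fannes, Nachtergaele and Werner \cite{FNW}. Monr\`as and Winter \cite{MW} translated it into the existence of a suitable semidefinite representable cone of maps. Fanizza, Lumbreras and Winter \cite{FLW} found processes of finite rank with no finite quantum model, by using several non-commuting maps to force an invariant cone which is not semialgebraic. These are the closest results that we know. They do not describe the sequences generated by iterating one completely positive map, so they leave the following questions open.
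\begin{itemize}
\item Which functions are FR-functions of finite-dimensional channels?
\item Which densities are first detection laws of finite-dimensional Lindblad evolutions?
\item How are these laws related to those of random walks and unitary walks?
\end{itemize}

We answer the three of them. A sequence $p_n\ge0$ with $\sum p_n\le1$ is the first return law of a finite channel if and only if it is a finite sum
\begin{equation}\label{eq:main}
 p_n=\sum_j q_j(n)\,|a_j(n)|^2,
\end{equation}
where $a_j$ and $q_j\ge0$ have rational generating functions, those of the $q_j$ having only positive poles, see Corollary~\ref{cor:scalar}. Up to geometric factors, $q_j(n)$ is a first return probability of a finite random walk and $a_j(n)$ is a first return amplitude of a finite unitary walk. Theorem~\ref{thm:FR} gives the operator valued version. Theorem~\ref{thm:PH} gives the version in continuous time, which is the quantum counterpart of O'Cinneide's theorem.

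The substance of these results is the necessity of \eqref{eq:main}. It rests on a property of every completely positive map $\Phi$ on matrices, namely
$$
 \Phi^n\rho=\sum_j q_j(n)\,A_j(n)\,\rho\,A_j(n)^\dag,\qquad n\ge0,
$$
with finitely many $q_j$ as above and matrices $A_j(n)$ having rational generating functions, see Theorems~\ref{thm:kraus} and \ref{thm:kraus-c}. Neither of the obvious Kraus decompositions has this form. Expanding the power gives exponentially many terms, and diagonalizing the Choi matrix introduces algebraic functions.

The proof has three steps. First we let the phases, the moduli and the Jordan parts of $\Phi^n$ vary independently, and we show that complete positivity survives on a large region. This step adapts the trajectory cones of Almagor, Chistikov, Ouaknine and Worrell \cite{ACOW}. It yields a positive matrix polynomial in several variables, which in general need not be a sum of squares. The second step is the main point: the semigroup law splits this polynomial into a composition of completely positive maps with one variable each, and the Fej\'er--Riesz theorem applies to every factor. This introduces a denominator, which the third step removes by using the semigroup law again. A link between semidefinite representations and sums of squares, of a local nature, underlies Scheiderer's work on spectrahedral shadows \cite{Sch-shadows}. Here the dynamics makes the link global and exact.

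Condition \eqref{eq:main} cannot be replaced by a condition on the poles, since it contains the problem of recognizing the sums of squares on a torus of any dimension. Theorem~\ref{thm:criteria} makes it explicit in the main cases. We do not give an algorithm that decides it in general, nor do we treat the realization problem for several arbitrary maps.

The remainder of this introduction fixes the notation and describes the two ingredients of \eqref{eq:main}. Section~\ref{sec:kraus} proves the structure theorem, and Section~\ref{sec:FR} derives from it the characterization of FR-functions. Continuous time is the subject of Section~\ref{sec:cont}, and renewal processes that of Section~\ref{sec:renewal}. Two lemmas on sums of squares are proved in Appendices~\ref{app:sos} and \ref{app:patch}.

\subsection{The classical and unitary cases - weights and amplitudes}

An {\bf exponential polynomial} is a finite combination of the functions $t^ke^{\lambda t}$, $\lambda\in\mb C$, with scalar or matrix coefficients. A sequence $(a(n))_{n\ge0}$ is {\bf rational} if its generating function is rational. Equivalently, $a(n)=BK^nC$ for some matrices $B,K,C$, or $a(n)$ agrees for large $n$ with an exponential polynomial. We will often use that the sequences $n^k\mu^n$, $\mu\ne0$, are linearly independent on every tail of the integers.

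We denote by $\RR$ the real span of the functions $t^ke^{\gamma t}$ with $\gamma$ real, and by $\RR_0$ the real span of the $e^{\gamma t}$ alone. The leading term of an element of $\RR$ is the one with the largest $\gamma$ and, among those, the largest $k$. We write $q\succ0$ if $q(t)>0$ for all large $t$. This makes $\RR$ and $\RR_0$ totally ordered rings.

\begin{defn}
A {\bf weight} is a non-negative sequence which agrees for large $n$ with an element of $\RR$. In other words, its generating function is rational and has no poles outside $(0,\infty)$.
\end{defn}

The following lemma is an easy case of Soittola's theorem.

\begin{lem}\label{lem:weight}
Every weight has the form $q(n)=u\Pi^nv$, $n\ge0$, where the row $u$, the column $v$ and the triangular matrix $\Pi$ have non-negative entries.
\end{lem}

\begin{proof}
If $q(n+1)=u\Pi^nv$ for $n\ge0$, then
$$
 q(n)=\begin{pmatrix}1&0\end{pmatrix}
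 \begin{pmatrix}0&u\\0&\Pi\end{pmatrix}^{n}
 \begin{pmatrix}q(0)\\v\end{pmatrix}.
$$
So it suffices to represent a tail of $q$, and we may suppose that $0\prec q\in\RR$. List the bases $e^\gamma$ of $q$ as $\lambda_1\le\dots\le\lambda_k$, repeating each one $1+\deg$ times, where $\deg$ is the degree of its polynomial coefficient. Put $q^{(0)}=q$ and $q^{(i)}(t)=q^{(i-1)}(t+1)-\lambda_iq^{(i-1)}(t)$. Then $q^{(k)}=0$, while $q^{(i)}\succ0$ for $i<k$ because the largest base is removed last. The column $v(n)=(q^{(i)}(n))_{0\le i<k}$ is therefore non-negative for large $n$. It satisfies $v(n+1)=\Pi v(n)$, where $\Pi$ has the $\lambda_i$ on its diagonal and ones just above it.
\end{proof}

This explains the meaning of the factors in \eqref{eq:main}. Write $q(n)=u\Pi^{n-2}v$ and $a(n)=BK^{n-2}C$ for $n\ge2$. For small $r>0$ the matrices
$$
 r\begin{pmatrix}q(1)&u\\v&\Pi\end{pmatrix},
 \qquad
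 r\begin{pmatrix}a(1)&B\\C&K\end{pmatrix}
$$
are substochastic and contractive respectively. Adding an absorbing state to the first one gives a random walk with first return probabilities $r^nq(n)$. The second one is a corner of a unitary matrix. If we monitor the first basis vector together with the added dimensions, the amplitudes of a first return from that vector to itself are $r^na(n)$.

We call $\omega\in\mb R^m$ {\bf independent} if $\omega_1,\dots,\omega_m,2\pi$ are linearly independent over the rationals. By Kronecker's theorem, every tail of $e^{i\omega n}=(e^{i\omega_1n},\dots,e^{i\omega_mn})$ is then dense in the torus $\Tor^m$. Given finitely many non-zero complex numbers $\lambda_j$, there are an integer $\ell\ge1$ and an independent $\omega$, possibly with $m=0$, such that
\begin{equation}\label{eq:free}
 \lambda_j^\ell=e^{\gamma_j+i\nu_j\cdot\omega},
 \qquad \gamma_j\in\mb R,\quad \nu_j\in\mb Z^m .
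\end{equation}
Indeed, it is enough that $\ell$ annihilates the torsion of the group generated by the $\lambda_j/|\lambda_j|$.

\subsection{Completely positive maps and Choi matrices}

From now on all Hilbert spaces are finite-dimensional, and $\BB(\HH)$ is the space of operators on $\HH$. We put $\Ad_A\rho=A\rho A^\dag$. A linear map is completely positive (CP) if it is a finite sum of maps $\Ad_A$, and the $A$ are then called Kraus operators. A channel is a trace preserving CP map.

Fix a basis $(X_a)$ of $\BB(\HH)$. Every linear map on $\BB(\HH)$ has a unique expression $\Phi\rho=\sum_{a,b}C_{ab}X_a\rho X_b^\dag$. We call $C$ the {\bf Choi matrix} of $\Phi$. That of $\Ad_A$ is $vv^\dag$, where $v$ is the column of coordinates of $A$, so $\Phi$ is CP exactly when $C\ge0$ \cite{Choi}.

\section{Kraus form for the iterates of a CP map}
\label{sec:kraus}

Let $\KK$ be the set of functions of $t\in\mb R$ which are finite sums
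\begin{equation}\label{eq:K}
 \sum_j q_j(t)\Ad_{A_j(t)},
 \qquad 0\prec q_j\in\RR,\qquad A_j\text{ exponential polynomials}.
\end{equation}
Equivalently, their Choi matrices are $\sum_jq_jv_jv_j^\dag$ with exponential polynomials $v_j$. The set $\KK$ contains the constant CP maps. It is stable under sums, composition at equal times, multiplication by positive elements of $\RR$, and substitutions $t\mapsto bt+c$ with $b>0$.

We treat discrete and continuous time together. Let $E_j$ be finitely many idempotent linear maps on $\BB(\HH)$ with $E_jE_k=0$ for $j\ne k$, and let $N_j=E_jN_jE_j$ be nilpotent. Given $\gamma_j\in\mb R$, $\nu_j\in\mb Z^m$ and an independent $\omega\in\mb R^m$, define for $\zeta\in\Tor^m$ and $s,t\in\mb R$
\begin{equation}\label{eq:Psi}
 \Psi(\zeta,s,t)=\sum_j\zeta^{\nu_j}e^{\gamma_jt}e^{sN_j}E_j,
 \qquad
 \Phi_t=\Psi(e^{i\omega t},t,t).
\end{equation}
These maps satisfy
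\begin{equation}\label{eq:group}
 \Psi(\zeta,s,t)\,\Psi(\zeta',s',t')=\Psi(\zeta\zeta',s+s',t+t').
\end{equation}

\begin{lem}\label{lem:env}
If $\Phi_n$ is CP for all integers $n\ge n_0$, there are $a,c>0$ such that $\Psi(\zeta,s,t)$ is CP whenever
$$
 \zeta\in\Tor^m,\qquad t\ge a,\qquad a\le s\le e^{ct}.
$$
\end{lem}

\begin{proof}
Call symbol any finite combination of the functions $\zeta^\nu s^ke^{\gamma t}$. At the points $x_n=(e^{i\omega n},n,n)$ these functions give linearly independent sequences, so a symbol which vanishes at $x_n$ for all large $n$ is zero. It follows that the Choi matrix of $\Psi$ is Hermitian everywhere. Its principal minors are real symbols, non-negative at $x_n$ for $n\ge n_0$.

Let $F$ be one of the minors that do not vanish identically, and let $F_0(\zeta)s^ke^{\gamma t}$ be its part with the largest $\gamma$ and then the largest $k$. There are $\eta,D>0$ such that, uniformly for $\zeta\in\Tor^m$, $s\ge1$ and $t\ge0$,
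$$
 s^{-k}e^{-\gamma t}F(\zeta,s,t)=F_0(\zeta)+O(s^{-1}+s^De^{-\eta t}).
$$
Choose a non-empty connected open set $O\subset\Tor^m$ on which all the trigonometric polynomials $F_0$ are bounded away from zero. If $c$ is small and $a$ is large, each of these minors has a constant non-zero sign on
$$
 \{\zeta\in O,\ t\ge a,\ a\le s\le e^{ct}\}.
$$
This region contains $x_n$ for infinitely many $n$. So all the signs are positive, and $\Psi$ is CP there.

The translates $e^{i\omega n}O$ with $n\ge n_0$ cover $\Tor^m$, hence so do those with $n_0\le n\le n_1$ for some $n_1$. By \eqref{eq:group},
$$
 \Psi(\zeta,s,t)=\Phi_n\,\Psi(e^{-i\omega n}\zeta,\,s-n,\,t-n).
$$
After replacing $a$ by $a+2n_1$ and $c$ by $c/2$, both factors are CP for a suitable $n\in[n_0,n_1]$.
\end{proof}

We will combine this with a version of the matrix Fej\'er--Riesz theorem with parameters, proved in Appendix~\ref{app:sos}. Let $\mathcal B_0$ be the ring of finite complex combinations of $w^ke^{\gamma t}$, $k\in\mb Z$, $\gamma\in\mb R$, viewed as functions of $w\in\Tor$ and $t\in\mb R$.

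\begin{lem}\label{lem:sos}
Let $C$ be a square matrix over $\mathcal B_0$ such that, for all large $t$, $C(w,t)\ge0$ on $\Tor$. Then
$$
 q\,C=\sum_jq_j\,v_jv_j^\dag
$$
for finitely many columns $v_j$ over $\mathcal B_0$ and elements $q,q_j\succ0$ of $\RR_0$. If $C$ is scalar, one can take $q=1$.
\end{lem}

\begin{prop}\label{prop:key}
If $\Phi_n$ is CP for all integers $n\ge n_0$, then $t\mapsto\Phi_t$ belongs to $\KK$.
\end{prop}

\begin{proof}
{\it Separation of the variables.} Take $a,c$ from Lemma~\ref{lem:env} and put $\tau=t/(m+1)$. Let $\zeta_l(w)\in\Tor^m$ have $w$ as its $l$-th coordinate and $1$ elsewhere. By \eqref{eq:group},
\begin{equation}\label{eq:split}
 \Phi_t=\Psi(\mathbf 1,\,t-ma,\,\tau)\,
 \prod_{l=1}^m\Psi\bigl(\zeta_l(e^{i\omega_lt}),\,a,\,\tau\bigr).
\end{equation}
We claim that each factor lies in $\KK$ after multiplication by a positive element of $\RR_0$.

For large $t$ the map $\Psi(\zeta_l(w),a,\tau)$ is CP for every $w\in\Tor$, and its Choi matrix has entries in $\mathcal B_0$. Applying Lemma~\ref{lem:sos} and setting $w=e^{i\omega_lt}$ proves the claim for the last $m$ factors.

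The Choi matrix $C(s,t)$ of $\Psi(\mathbf 1,s,\tau)$ is a polynomial in $s$. For large $t$ it is non-negative on $a\le s\le b$, where $b=e^{c\tau}\in\RR_0$. Apply Lemma~\ref{lem:sos} after the substitution
$$
 s=\frac{a+b}2+\frac{b-a}2\cos\theta,\qquad w=e^{i\theta}.
$$
Write the resulting columns as $v_j=x_j+y_j\sin\theta$, with $x_j,y_j$ polynomials in $\cos\theta$. Since $C$ is even in $\theta$, averaging over $\pm\theta$ gives
$$
 qC=\sum_jq_j\bigl(x_jx_j^\dag+(1-\cos^2\theta)\,y_jy_j^\dag\bigr).
$$
This is an identity between polynomials in $\cos\theta$, so we may substitute
$$
 \cos\theta=\frac{2s-a-b}{b-a},
 \qquad
 1-\cos^2\theta=\frac{4(s-a)(b-s)}{(b-a)^2}.
$$
Multiplying by a high even power of $b-a\in\RR_0$ clears the denominators. For $s=t-ma$ the product $(s-a)(b-s)$ is a positive element of $\RR$. This proves the claim for the first factor.

Composing the factors of \eqref{eq:split}, we get $q\,\Phi_t\in\KK$ for some $0\prec q\in\RR_0$.

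\smallskip
{\it Removal of the denominator.} Dividing by the leading term, we may suppose that
$$
 q(t)=1+\sum_{k=1}^rc_ke^{-\delta_kt},\qquad \delta_k>0.
$$
For $0\le l\le r$ put $n_l'=n_0+l$ and $g_l(t)=q(t-n_l')$. Then
$$
 g_l(t)\,\Phi_t=\Phi_{n_l'}\circ\bigl(q(t-n_l')\,\Phi_{t-n_l'}\bigr)\in\KK .
$$
Define real numbers $b_l$ by $\sum_lb_lX^l=\prod_k(X-e^{\delta_k})/(1-e^{\delta_k})$, so that $\sum_lb_lg_l=1$. They need not be positive, so we replace them by
$$
 h_l=\frac1{r+1}+(1-\bar g)\,b_l\in\RR_0,
 \qquad
 \bar g=\frac1{r+1}\sum_lg_l .
$$
We still have $\sum_lh_lg_l=1$, and now $h_l\succ0$ because $\bar g(t)\to1$. Hence $\Phi_t=\sum_lh_lg_l\Phi_t\in\KK$.
\end{proof}

\begin{thm}[\bf Kraus form of the iterates]\label{thm:kraus}
For every CP map $\Phi$ on $\BB(\HH)$ there are finitely many weights $q_j$ and rational sequences of operators $A_j$ such that
$$
 \Phi^n=\sum_jq_j(n)\Ad_{A_j(n)},\qquad n\ge0.
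$$
\end{thm}

\begin{proof}
Let $\lambda_j$ be the non-zero eigenvalues of $\Phi$ and $E_j$ their spectral idempotents. Choose $\ell$ and $\omega$ as in \eqref{eq:free}. Then $\Phi^\ell E_j=\lambda_j^\ell e^{N_j}E_j$ with $N_j=E_jN_jE_j$ nilpotent. Hence $\Phi^{\ell n}$ coincides for large $n$ with the map $\Phi_n$ of \eqref{eq:Psi}, and Proposition~\ref{prop:key} gives
$$
 \Phi^{\ell n}=\sum_j\hat q_j(n)\Ad_{\hat A_j(n)}
$$
for large $n$, with $\hat q_j$, $\hat A_j$ as in \eqref{eq:K}. For $0\le r<\ell$, let $\chi_r$ be the indicator of the class of $r$ modulo $\ell$, which is a rational sequence, and let $K_{r,i}$ be Kraus operators of $\Phi^r$. For large $n$,
$$
 \Phi^n=\sum_{r,i,j}\hat q_j\Bigl(\frac{n-r}\ell\Bigr)\,
 \Ad_{\chi_r(n)K_{r,i}\hat A_j((n-r)/\ell)} .
$$
Set the coefficients equal to zero on an initial segment beyond which they are positive and the identity holds. Each remaining $\Phi^n$ is supplied by its own Kraus operators, with a weight supported at that single $n$.
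\end{proof}

The weights are needed. Amplitude damping gives the transition probability $1-\lambda^n$ with $0<\lambda<1$. This is not eventually a sum of squared moduli of exponential polynomials, because such an identity would extend to negative $n$.

\section{Representations of the FR-functions of quantum channels}
\label{sec:FR}

A matrix $\Pi$ with non-negative entries defines the CP map $\mb M_\Pi$ with Kraus operators $\sqrt{\Pi_{ij}}\,|j\rangle\langle i|$. It is classical, in the sense that it only sees diagonal entries and $\mb M_\Pi\diag(u)=\diag(u\Pi)$.

\begin{thm}[\bf characterizations of the FR-functions of finite channels]\label{thm:FR}
Let $\mb F(z)=\sum_{n\ge1}z^{n-1}\mb A_n$, where the $\mb A_n$ are linear maps on $\BB(\HH_0)$, and consider the condition
\begin{equation}\label{eq:sub}
 \sum_{n\ge1}\tr\mb A_n\rho\le\tr\rho,\qquad\rho\ge0.
\end{equation}
These statements are equivalent:
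\begin{itemize}
\item[{\it (i)}] $\mb F$ is the FR-function of $\HH_0$ for a channel on a finite-dimensional space $\HH\supset\HH_0$.
\item[{\it (ii)}] {\bf Kraus representation:} \eqref{eq:sub} holds, and
$$
 \mb A_n=\sum_jq_j(n)\Ad_{A_j(n)},\qquad n\ge1,
$$
for finitely many weights $q_j$ and rational sequences $A_j$ in $\BB(\HH_0)$.
\item[{\it (iii)}] {\bf Operator representation:} \eqref{eq:sub} holds, and near $z=0$
$$
 \mb F(z)=\beta\,(1-z\,\mb M_\Pi\otimes\Ad_K)^{-1}\alpha
$$
for CP maps $\alpha,\beta$, a non-negative triangular matrix $\Pi$ and a complex matrix $K$.
\end{itemize}
\end{thm}

\begin{proof}
\quad

\noindent\fbox{\it (i) $\Rightarrow$ (ii)}
Trace preservation gives $\sum_{n\le N}\tr\mb A_n\rho=\tr\rho-\tr(\mb Q\mb T)^N\rho$, and so \eqref{eq:sub}. Apply Theorem~\ref{thm:kraus} to $\mb Q\mb T$, and compose with the CP maps $\mb P\mb T$ and $\mb P$ as in \eqref{eq:F}.

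\medskip
\noindent\fbox{\it (ii) $\Rightarrow$ (iii)}
Write $q_j(n)=u_j\Pi_j^{n-1}v_j$ by Lemma~\ref{lem:weight}, and $A_j(n)=B_jK_j^{n-1}C_j$. Put $\Pi=\bigoplus_j\Pi_j$ and $K=\bigoplus_jK_j$, and extend $u_j,v_j,B_j,C_j$ by zeros. The maps
$$
 \alpha\rho=\sum_j\diag(u_j)\otimes C_j\rho\,C_j^\dag,
 \qquad
 \beta(X\otimes Y)=\sum_j\tr(\diag(v_j)X)\,B_jYB_j^\dag
$$
are CP, and $\beta(\mb M_\Pi\otimes\Ad_K)^{n-1}\alpha=\mb A_n$.

\medskip
\noindent\fbox{\it (iii) $\Rightarrow$ (i)}
We use a quantum form of Doob's transform. The map $\mb A_1$ is CP, and $\mb A_n=\beta\Theta^{n-2}\alpha'$ for $n\ge2$, where $\Theta=\mb M_\Pi\otimes\Ad_K$ and $\alpha'=\Theta\alpha$. Let $C_a$, $T_b$, $B_c$ be Kraus operators of $\alpha'$, $\Theta$, $\beta$ respectively. Let $\mathscr G$ be the span of the vectors $T_{b_1}\cdots T_{b_k}C_a\psi$ with $k\ge0$ and $\psi\in\HH_0$. For $x\in\mathscr G$ set
$$
 [x]^2=\sum_{n\ge0}\tr\beta\Theta^n(xx^\dag)
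 =\sum_{n\ge0}\ \sum_{c,b_1,\dots,b_n}\|B_cT_{b_1}\cdots T_{b_n}x\|^2 .
$$
A spanning vector satisfies $xx^\dag\le\Theta^k\alpha'(\psi\psi^\dag)$, so $[x]<\infty$ by \eqref{eq:sub}. Thus $[\,\cdot\,]$ is a Hilbertian seminorm on $\mathscr G$, and
\begin{equation}\label{eq:doob}
 [x]^2=\sum_c\|B_cx\|^2+\sum_b[T_bx]^2,
 \qquad
 \sum_a[C_a\psi]^2=\sum_{n\ge2}\tr\mb A_n(\psi\psi^\dag).
\end{equation}
Its null space is therefore invariant under the $T_b$ and annihilated by the $B_c$. So all these operators pass to the quotient Hilbert space $\HH_1$, without changing the products $B_cT_{b_1}\cdots T_{b_k}C_a$.

Extend the $C_a,T_b,B_c$ and the Kraus operators of $\mb A_1$ by zero to $\HH=\HH_0\oplus\HH_1\oplus\mb Ce$, where $e$ is a new unit vector. Together they define a CP map $\mb T'$, which does not increase the trace by \eqref{eq:sub} and \eqref{eq:doob}. Then
$$
 \mb T\rho=\mb T'\rho+(\tr\rho-\tr\mb T'\rho)\,ee^\dag
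$$
is a channel for which $e$ is absorbing. Its first return maps are $\mb A_1$ and $\beta\Theta^{n-2}\alpha'=\mb A_n$.
\end{proof}

In the representation {\it (iii)} the classical and the coherent parts evolve side by side without interacting. They are coupled only by the fixed maps $\alpha$ and $\beta$.

\begin{cor}[\bf characterizations of quantum first return laws]\label{cor:scalar}
If $p_n\ge0$ and $\sum_{n\ge1}p_n\le1$, these statements are equivalent:
\begin{itemize}
\item[{\it (i)}] $p$ is the first return law of a pure state for a finite-dimensional channel.
\item[{\it (ii)}] $p_n=\tr(E\,\Phi^{n-1}\rho)$ for a CP map $\Phi$ on matrices and some $E,\rho\ge0$.
\item[{\it (iii)}] $p_n=\sum_jq_j(n)|a_j(n)|^2$ for finitely many weights $q_j$ and rational sequences $a_j$.
\end{itemize}
\end{cor}

\begin{proof}
Formula \eqref{eq:F} shows that {\it (i)} implies {\it (ii)}. Next, $\tr(EA\rho A^\dag)$ is the sum of the squared moduli of the entries of $E^{1/2}A\rho^{1/2}$, so {\it (ii)} implies {\it (iii)} by Theorem~\ref{thm:kraus}. Finally, {\it (iii)} implies {\it (i)} by Theorem~\ref{thm:FR} with $\dim\HH_0=1$.
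\end{proof}

We call such a sequence a {\bf quantum law}. By {\it (ii)}, this class also contains the laws of return to a subspace, and the hitting laws, of all finite open quantum walks.

\subsection{Explicit criteria}

Let $p$ be a rational sequence. Condition \eqref{eq:main} holds for $p$ if and only if it holds for each subsequence $p_{\ell n+r}$, $0\le r<\ell$, as one sees by interleaving as in the proof of Theorem~\ref{thm:kraus}. In view of \eqref{eq:free}, it is then enough to consider the case
\begin{equation}\label{eq:envelope}
 p_n=W(e^{i\omega n},n)\quad\text{for large }n,
\end{equation}
with $\omega\in\mb R^m$ independent and $W(\zeta,t)$ a finite combination of the functions $\zeta^\nu t^ke^{\gamma t}$. The real function $W$ is determined by $p$ and $\omega$, and we call it the {\bf envelope} of $p$. Its leading coefficient is the trigonometric polynomial that multiplies its leading monomial $t^ke^{\gamma t}$.

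\begin{thm}\label{thm:criteria}
Let $p_n\ge0$ satisfy $\sum p_n\le1$ and \eqref{eq:envelope}.
\begin{itemize}
\item[{\it (i)}] $p$ is a quantum law if and only if
\begin{equation}\label{eq:Wsos}
 W(\zeta,t)=\sum_jq_j(t)\,|G_j(\zeta,t)|^2,
\end{equation}
with $0\prec q_j\in\RR$ and $G_j$ finite combinations of the functions $\zeta^\nu t^ke^{\gamma t}$.
\item[{\it (ii)}] \eqref{eq:Wsos} holds whenever the leading coefficient of $W$ is strictly positive on $\Tor^m$.
\item[{\it (iii)}] If $m=1$ and all the poles are simple, $p$ is a quantum law if and only if $W(\cdot,t)\ge0$ on $\Tor$ for all large $t$.
\item[{\it (iv)}] If $W=e^{\gamma t}W_0(\zeta)$, then $p$ is a quantum law if and only if $W_0$ is a sum of squared moduli of trigonometric polynomials. This always holds when $m\le2$.
\end{itemize}
\end{thm}

\begin{proof}
{\it (i)} Clearly \eqref{eq:Wsos} gives \eqref{eq:main}, after adjusting finitely many terms. Conversely, assume \eqref{eq:main}. Group the bases of each $a_j$ into cosets of the subgroup $\Gamma=\{e^{\gamma+i\nu\cdot\omega}:\gamma\in\mb R,\ \nu\in\mb Z^m\}$ of $\mb C\setminus\{0\}$. For large $n$ this gives
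$$
 a_j(n)=\sum_\eta\eta^nG_{j,\eta}(e^{i\omega n},n),
$$
where $\eta$ runs over unimodular representatives of different cosets. The cross terms of $|a_j|^2$ have their bases outside $\Gamma$. Comparing the terms with bases in $\Gamma$ yields $W=\sum_{j,\eta}q_j|G_{j,\eta}|^2$.

{\it (ii)} This is a version with parameters of the fact that strictly positive trigonometric polynomials are sums of squares, see \cite{Dritschel}. Let $\mu(t)W_0(\zeta)$ be the leading part of $W$, with $\mu=t^ke^{\gamma t}$, and let $0<\epsilon<\min W_0$. The Fourier series of $\sqrt{W_0-\epsilon}$ converges absolutely. So it has a partial sum $G$ such that the moduli of the Fourier coefficients of $W_0-\epsilon-|G|^2$ add up to less than $\epsilon$. Therefore
$$
 W=\mu\,|G|^2+\epsilon\mu+\sum_i\delta_i(t)\re(u_i\zeta^{\nu_i}),
$$
where $|u_i|=1$, $0\prec\delta_i\in\RR$ and $\sum_i\delta_i\prec\epsilon\mu$. Now use $\re(u\zeta^\nu)=\frac12|1+u\zeta^\nu|^2-1$.

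{\it (iii)} The condition is necessary by {\it (i)}. Since the poles are simple, $W\in\mathcal B_0$, so it is sufficient by the scalar case of Lemma~\ref{lem:sos}.

{\it (iv)} The equivalence follows from {\it (i)} by fixing a large $t$. Kronecker's theorem gives $W_0\ge0$. Non-negative trigonometric polynomials are sums of squares for $m=1$ by the Fej\'er--Riesz theorem. For $m=2$ this follows from Scheiderer's theorem \cite{Sch-surfaces} that, on a non-singular affine surface with compact set of real points, every non-negative polynomial is a sum of squares.
\end{proof}

\subsection{Examples of quantum and non-quantum laws}

Below, $c$ is the constant that normalizes the total mass to one, and
$$
 e^{i\omega_1}=\frac{2+i}{2-i}=\frac{3+4i}5,\qquad
 e^{i\omega_2}=\frac{3+2i}{3-2i},\qquad
 e^{i\omega_3}=\frac{4+i}{4-i}.
$$
The vector $(\omega_1,\omega_2,\omega_3)$ is independent by unique factorization in $\mb Z[i]$.

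\begin{ex}\label{ex:three}
Every rational law with at most three poles, counted with multiplicity, is quantum.

If the phases of all the poles are roots of unity, the subsequences $p_{\ell n+r}$ are weights for a suitable $\ell$. Otherwise $p_n=A\lambda^n+B\mu^n\cos(n\theta+\phi)$ for large $n$, with $A,\lambda$ real, $B,\mu>0$ and $\theta/\pi$ irrational. Non-negativity along even and odd $n$ forces either $\lambda>\mu$ and $A>0$, or $\lambda=\mu$ and $A\ge B$. In both cases Theorem~\ref{thm:criteria}.{\it(iii)} applies. In the second one there is no finite classical model, by Berstel's theorem.
\end{ex}

\begin{ex}\label{ex:four}
A law with four poles which is not quantum.

Since $e^{i\omega_1}$ is not a root of unity, the integer $\re(3+4i)^n$ is smaller than $5^n$. Hence
$$
 p_n=\frac{117}{95}\cdot\frac{5^n-\re(3+4i)^n-1}{10^n},\qquad n\ge1,
$$
is a probability distribution. Its envelope is proportional to $2^{-t}(1-\re\zeta)-10^{-t}$, which is negative at $\zeta=1$. So no finite channel has this law.

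For every $\epsilon>0$ the law $(p_n+\epsilon2^{-n})/(1+\epsilon)$ has the same four poles and is quantum by Theorem~\ref{thm:criteria}.{\it(ii)}. The channels on a fixed space form a compact set, so the dimension needed to realize it tends to infinity as $\epsilon\to0$. Thus the degree of an FR-function gives no bound on the dimension.
\end{ex}

\begin{ex}\label{ex:motzkin}
Non-negative envelopes which are not quantum.

The Motzkin form $M(x,y,u)=x^4y^2+x^2y^4+u^6-3x^2y^2u^2$ is non-negative, but $M(x,y,1)$ is not a sum of squares of polynomials \cite[Chapter 6]{BCR}. Consider the laws
\begin{equation}\label{eq:motzkin}
 c\,2^{-n}M(\sin n\omega_1,\sin n\omega_2,2^{-n}),
 \qquad
 c\,2^{-n}M(\sin n\omega_1,\sin n\omega_2,\sin n\omega_3).
\end{equation}
Suppose that one of them is quantum. By \eqref{eq:Wsos}, for all small $u>0$ the function $M(\sin\theta_1,\sin\theta_2,u)$ is a sum of squared moduli of trigonometric polynomials, of degree at most $D$ in each variable, with $D$ independent of $u$. Substitute $\tan(\theta_l/2)=ux_l/2$ and multiply by $u^{-6}\prod_l(1+u^2x_l^2/4)^{2D}$. The result is a sum of squares of polynomials of bounded degree, and it tends to $M(x_1,x_2,1)$ as $u\to0$. Such sums form a closed cone, a contradiction. Hence the bounds on $m$ in Theorem~\ref{thm:criteria}.{\it(iii)} and {\it(iv)} are sharp.
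\end{ex}

\begin{ex}\label{ex:node}
Condition \eqref{eq:Wsos} cannot be checked for each $t$ separately.

With $\zeta=e^{i\theta}$, $x=e^{-t}$ and $g=t^2\cos\theta-\sin^2\theta$, put
$$
 W=tg^2+2xg\sin\theta+x^2t\cos\theta+x^{5/2}.
$$
The identity
$$
 t^3W=(t^2g+tx\sin\theta+x^2/2)^2+t^3x^{5/2}-tx^3\sin\theta-x^4/4
$$
shows that $W>0$ for $t\ge1$. So each $W(\cdot,t)$ is the squared modulus of a trigonometric polynomial of bounded degree. Nevertheless, $p_n=c\,e^{-n}W(e^{i\omega_1n},n)$ is not quantum.

Indeed, assume \eqref{eq:Wsos}. By linear independence it remains true when $t$ and $x>0$ are treated as independent variables. Moving powers of $x$ into the $G_j$, we may suppose that $q_j$ tends as $x\to0$ to a polynomial $\hat q_j(t)\succ0$. Write $G_j=\sum_eG_{j,e}(\zeta,t)\,x^e$ with real exponents $e$. There are no negative exponents, since $W$ stays bounded as $x\to0$.

The polynomial $g$ is irreducible in $\mb C[\zeta^{\pm1},t]$, because $\cos\theta$ is prime to $\sin\theta$ and is not a square in $\mb C(\zeta)$. For large $t$ the curve $g=0$ has a real branch near $\theta=\pi/2$, on which $\partial_\theta g\ne0$ and $W=O(x^2)$. So $g$ divides $G_{j,e}$ for $e<1$. Put $u_j=G_{j,0}/g$ and $v_j=G_{j,1}$. Approaching this branch with $t$ fixed, $g=yx$ and $x\to0$, we get
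$$
 t^{-1}(ty+\sin\theta)^2=\sum_j\hat q_j\,|u_jy+v_j|^2,\qquad y\in\mb R.
$$
Hence $t=\sum_j\hat q_j|u_j|^2$ and $tv_j=u_j\sin\theta$ on the branch, and by irreducibility on the whole curve. The curve has two arcs $t=\pm\sin\theta/\sqrt{\cos\theta}$ through $\theta=t=0$. On them the second identity reads $v_j=\pm u_j\sqrt{\cos\theta}$, so $u_j$ vanishes at the crossing. The first identity then gives $t=O(t^2)$ there, which is absurd. In particular, Theorem~\ref{thm:criteria}.{\it(iii)} fails for multiple poles.
\end{ex}

\section{The continuous case - quantum phase-type laws}
\label{sec:cont}

By a {\bf Lindblad generator} we mean any map
$$
 \LL\rho=G\rho+\rho\,G^\dag+\sum_kL_k\rho L_k^\dag,
$$
with no condition on the trace. Then $e^{t\LL}$ is CP for $t\ge0$ \cite{Lindblad}. We write $\LL^*$ for the dual of $\LL$ with respect to the trace.

A {\bf phase-type density} is the density of the absorption time of a finite Markov chain in continuous time. It has the form $ue^{tS}v$, where $u$, $v$ and the off-diagonal entries of $S$ are non-negative. Let us call a real exponential polynomial {\bf admissible} if it is strictly positive on $(0,\infty)$ and has only one exponent of maximal real part. O'Cinneide's theorem \cite{OC} states that the phase-type densities are exactly the admissible functions with integral one over $(0,\infty)$.

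In discrete time we were free to adjust finitely many terms. Now the functions are analytic, so the weights have to be positive from the start. This is achieved by the following lemma, proved in Appendix~\ref{app:patch}.

\begin{lem}\label{lem:patch}
Let $C(t)$ be a Hermitian matrix exponential polynomial with $C(t)>0$ for $t>0$. Suppose that, for some $\kappa\ge0$,
$$
 C-e^{-\kappa t}I=\sum_jq_jv_jv_j^\dag,
$$
where $0\prec q_j\in\RR$ and the $v_j$ are exponential polynomials. Then $C$ is a finite sum $\sum_lr_ly_ly_l^\dag$ with admissible functions $r_l$ and exponential polynomials $y_l$.
\end{lem}

\begin{thm}[\bf Kraus form of quantum dynamical semigroups]\label{thm:kraus-c}
For every Lindblad generator $\LL$ there are finitely many phase-type densities $q_j$ and exponential polynomials $A_j$ such that
$$
 e^{t\LL}=\sum_jq_j(t)\Ad_{A_j(t)},\qquad t\ge0.
$$
\end{thm}

\begin{proof}
The imaginary parts of the eigenvalues of $\LL$ generate a free abelian group. After rescaling time, a basis of this group is an independent vector $\omega$, and $e^{t\LL}$ takes the form \eqref{eq:Psi}. By Proposition~\ref{prop:key}, $e^{t\LL}\in\KK$ for every Lindblad generator.

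Apply this on $\HH\otimes\mb C^2$, with $G\otimes1$ in place of $G$ and the jump operators $L_k\otimes|1\rangle\langle0|$ and $L_k\otimes|1\rangle\langle1|$. The second factor records whether a jump has occurred, so $\rho\otimes|0\rangle\langle0|$ evolves into
$$
 \Ad_{e^{tG}}\rho\otimes|0\rangle\langle0|+\Xi(t)\rho\otimes|1\rangle\langle1|,
 \qquad \Xi(t)=e^{t\LL}-\Ad_{e^{tG}} .
$$
Taking the corresponding corner of the Kraus operators, we see that $\Xi\in\KK$ and that $\Xi(t)$ is CP for $t\ge0$.

Let $C(t)$ be the Choi matrix of $\Theta_t=e^{t\LL}\Ad_{e^{-tG}}$. We have
\begin{equation}\label{eq:inter}
 \Theta_t-\Theta_u=e^{u\LL}\,\Xi(t-u)\,\Ad_{e^{-tG}},
\end{equation}
so $C(t)$ is non-negative and non-decreasing on $[0,\infty)$. If $C(u)x=0$ for some $u>0$, then $C(t)x=0$ on $[0,u]$, and hence for all $t$ by analyticity. Thus all the $C(t)$ with $t>0$ have the same range $\mathscr V$, and they are positive definite on it.

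By \eqref{eq:inter} with $u=1$ we have $\Theta_t-\Theta_1\in\KK$, that is, $C(t)=C(1)+\sum_jq_jv_jv_j^\dag$ with $q_j\succ0$. The vectors $v_j(t)$ lie in $\mathscr V$ for large $t$, hence for all $t$. On $\mathscr V$, the matrix $C(1)-e^{-t}I$ is diagonal in a fixed orthonormal basis, with entries $\succ0$. So Lemma~\ref{lem:patch} applies to the restriction of $C$ to $\mathscr V$, with $\kappa=1$. It gives $\Theta_t=\sum_lr_l\Ad_{Y_l}$, and then
$$
 e^{t\LL}=\sum_lr_l(t)\Ad_{Y_l(t)e^{tG}} .
$$
Each $r_l$ becomes a phase-type density after multiplication by a constant and a decaying exponential. These factors can be compensated in $Y_l$.
\end{proof}

\begin{thm}[\bf characterizations of quantum phase-type laws]\label{thm:PH}
For a probability density $f$ on $(0,\infty)$, these statements are equivalent:
\begin{itemize}
\item[{\it (i)}] $f$ is the first detection density of a finite open quantum system, i.e.\ $f(t)=-\frac d{dt}\tr e^{t\LL}\rho$ for a density operator $\rho$ and a Lindblad generator with $\LL^*1\le0$.
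\item[{\it (ii)}] $f(t)=\tr(E\,e^{t\LL}\rho)$ for a Lindblad generator $\LL$ and some $E,\rho\ge0$.
\item[{\it (iii)}] $f(t)=\sum_jq_j(t)|a_j(t)|^2$ for finitely many phase-type densities $q_j$ and exponential polynomials $a_j$.
\end{itemize}
\end{thm}

\begin{proof}
Taking $E=-\LL^*1$ shows that {\it (i)} implies {\it (ii)}, and {\it (ii)} implies {\it (iii)} by Theorem~\ref{thm:kraus-c}.

\medskip
\noindent\fbox{\it (iii) $\Rightarrow$ (ii)}
Functions of the form {\it (ii)} are stable under sums and products, by direct sums and tensor products. A density $ue^{tS}v$ has this form, with $G=\frac12\diag(S_{ii})$, jump operators $\sqrt{S_{ij}}\,|j\rangle\langle i|$ for $i\ne j$, $\rho=\diag(u)$ and $E=\diag(v)$. Every scalar exponential polynomial can be written as $a(t)=y^\dag e^{tK}x$. So $|a|^2$ has this form too, with $G=K$, no jumps, $\rho=xx^\dag$ and $E=yy^\dag$.

\medskip
\noindent\fbox{\it (ii) $\Rightarrow$ (i)}
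We start with an observation. If $X,Y\ge0$ and $(\LL-\kappa)X=-Y$ with $\kappa$ real, then $\ker X$ is contained in $\ker Y$ and is invariant under $G^\dag$ and the $L_k^\dag$. Indeed, evaluating the quadratic forms at $x\in\ker X$ gives $XL_k^\dag x=0$ and $Yx=0$. Applying the equation to $x$ then gives $XG^\dag x=0$.

For large $\kappa$, the operator $\sigma=\int_0^\infty e^{-\kappa u}e^{u\LL}\rho\,du$ satisfies $(\LL-\kappa)\sigma=-\rho$. So its range contains that of $\rho$ and is invariant under $G$ and the $L_k$. Restricting to it, we may suppose that $\sigma>0$. Since
$$
 \int_0^\infty\tr(\sigma\,e^{t\LL^*}E)\,dt
 =\int_0^\infty\!\!\int_0^\infty e^{-\kappa u}f(t+u)\,du\,dt<\infty,
$$
the integral $H=\int_0^\infty e^{t\LL^*}E\,dt$ converges, and $\LL^*H=-E$.

By the observation applied to $\LL^*$, the kernel of $H$ is contained in $\ker E$ and is invariant under $G$ and the $L_k$. Let $J=H^{1/2}$, viewed as a map onto its range. On this range there are operators $G'$, $L_k'$ and $E'\ge0$ with
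$$
 G'J=JG,\qquad L_k'J=JL_k,\qquad J^\dag E'J=E.
$$
The corresponding generator satisfies $\LL'^{*}1=-E'$, and $\rho'=J\rho J^\dag$ has trace $\tr H\rho=\int f=1$. Finally, $\tr(E'e^{t\LL'}\rho')=f(t)$.
\end{proof}

\subsection{Examples of quantum phase-type laws}

\begin{ex}
Let $f(t)=W(e^{i\omega t},t)$ be a probability density which is strictly positive on $(0,\infty)$, with $W$ as in \eqref{eq:envelope}. Suppose that the leading coefficient of $W$ is strictly positive on the torus. For large $\kappa$, the proof of Theorem~\ref{thm:criteria}.{\it(ii)} applies to $W-e^{-\kappa t}$. Then Lemma~\ref{lem:patch} shows that $f$ satisfies Theorem~\ref{thm:PH}.{\it(iii)}. Such a density may have any number of exponents of maximal real part, whereas a classical one has only one.
\end{ex}

\begin{ex}
For $b>1$ consider
$$
 f_b(t)=c\,e^{-t}\bigl(e^{b(1-t)}-b\,e^{1-t}+b-1\bigr).
$$
By convexity $f_b\ge0$, with a single zero at $t=1$. This zero rules out a finite classical model. We claim that $f_b$ has a finite quantum model if and only if $b$ is rational.

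If $b=k/l$, the bracket is a polynomial in $y=e^{(1-t)/l}$, equal to $(y-1)^2h(y)$ with $h>0$ on $[0,\infty)$. The function $e^{-t}h(y)$ is admissible, so Theorem~\ref{thm:PH}.{\it(iii)} holds.

If $b$ is irrational, choose an additive map $\phi$ from $\mb C$ to the rationals with $\phi(1)=0$ and $\phi(b)=1$. Then $D(t^ke^{\lambda t})=\phi(\lambda)\,t^ke^{\lambda t}$ defines a derivation of the ring of exponential polynomials. In a representation $f_b=\sum_jq_ja_j\overline{a_j}$ all the $a_j$ would vanish at $t=1$, because $q_j(1)>0$. The Leibniz rule would give $Df_b(1)=0$. However, $Df_b(1)=-c/e$.
\end{ex}

\section{Applications to renewal processes: hidden quantum Markov models}
\label{sec:renewal}

A stationary process with values in $\{0,1\}$ has {\bf finite rank} if the probability of each word $x_1\dots x_n$ is $u\,D_{x_n}\cdots D_{x_1}v$ for fixed matrices $D_0,D_1$ and vectors $u,v$. It has a finite {\bf hidden quantum Markov model} if this probability is $\tr\Phi_{x_n}\cdots\Phi_{x_1}\rho$, where $\Phi_0,\Phi_1$ are CP maps on matrices whose sum is a channel with invariant state $\rho$. In the language of \cite{FNW}, these processes are finitely correlated and $C^*$-finitely correlated respectively.

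A probability distribution $p$ with finite mean $\tau$ defines a stationary renewal process, in which the gaps between consecutive ones are independent with law $p$. If $p$ is rational, this process has finite rank. To see it, write $p_n=BK^{n-1}C$ with $K$ of minimal size, hence of spectral radius less than one, and take
$$
 D_0=K,\qquad D_1=CB,\qquad u=B(1-K)^{-1},\qquad v=(1-K)^{-1}C/\tau .
$$

\begin{thm}[\bf quantum models of renewal processes]\label{thm:renewal}
A stationary renewal process has a finite hidden quantum Markov model if and only if the law of its gaps has the form \eqref{eq:main}.
\end{thm}

\begin{proof}
Given a model, we have $p_n=\tr(\Phi_1\Phi_0^{n-1}\Phi_1\rho)/\tr\Phi_1\rho$, and Corollary~\ref{cor:scalar} applies.

Conversely, let $p$ be the first return law of a pure state $\psi$ for a finite channel $\mb T$. Put $\Phi_0=\mb Q\mb T$ and $\Phi_1=\mb P\mb T$. The operator $\sum_{n\ge0}\Phi_0^n(\psi\psi^\dag)$ has trace $\tau$, and it is invariant under $\Phi_0+\Phi_1$ because $\sum p_n=1$. After normalization it defines a stationary output process. Every output $1$ resets the state to $\psi$, so the gaps are independent with law $p$.
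\end{proof}

Example~\ref{ex:four} therefore gives a binary process of finite rank, with rational probabilities and matrices $D_0,D_1$ of size four, that has no finite quantum model. By Example~\ref{ex:three}, no renewal process achieves this with smaller matrices.

The second law in \eqref{eq:motzkin} shows an obstruction different from that of \cite{FLW}. There $K$ is a multiple of an element of a compact torus of matrices. The cone generated by the orbit of $C$ under this torus is semialgebraic, and it is invariant under $D_0$ and $D_1$. Still, there is no finite quantum model.

\appendix

\section{Sums of squares with exponential coefficients}
\label{app:sos}

Let $\Lambda$ be the field of formal series $\sum_kc_ke^{-\gamma_kt}$ with $c_k,\gamma_k$ real and $\gamma_k\to+\infty$, ordered by the sign of the leading coefficient. It is complete for its natural valuation, with value group and residue field equal to $\mb R$. Hence it is real closed \cite[Chapter 4]{EP}. It contains the ordered ring $\RR_0$ and its field of fractions $F$.

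We put $\Tor_\Lambda=\{w\in\Lambda(i):w\bar w=1\}$. On Laurent polynomials, $\dag$ conjugates the coefficients and replaces $w$ by $w^{-1}$. By the Tarski--Seidenberg principle \cite[Chapter 5]{BCR}, first order statements about matrix polynomials of fixed size and degree hold over $\Lambda$ if they hold over $\mb R$. This applies to the following three facts.
\begin{itemize}
\item A non-negative Laurent polynomial has only multiple zeros on the circle.
\item A matrix Laurent polynomial which is non-negative on the circle off a finite set is non-negative on the whole circle.
\item If a matrix Laurent polynomial of degree $n$ is non-negative on the circle, it equals $GG^\dag$ for a square matrix polynomial $G$ of degree at most $n$. This is the matrix Fej\'er--Riesz theorem \cite{Rosenblum}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:sos}]
By quantifier elimination, non-negativity of $C$ on the circle is a Boolean combination of polynomial inequalities in the real and imaginary parts of its coefficients. These belong to $\RR_0$, whose order is the sign for large $t$. Therefore $C\ge0$ on $\Tor_\Lambda$. We may suppose that $C\ne0$.

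\smallskip
{\it Step 1: if $C>0$ on $\Tor_\Lambda$, the lemma holds with $q=1$.}
By transfer, $C\ge\epsilon I$ on $\Tor_\Lambda$ for some positive $\epsilon\in\Lambda$, and we may take $\epsilon=e^{-\kappa t}$. Write $C-\epsilon I=GG^\dag$ over $\Lambda(i)$. Truncating the series in $G$ gives a matrix $\tilde G$ over $\mathcal B_0$. If the truncation is far enough, the Hermitian matrix
$$
 \Delta=C-\epsilon I-\tilde G\tilde G^\dag,
$$
whose entries lie in $\mathcal B_0$, only contains exponentials $e^{-\gamma t}$ with $\gamma>\kappa$. Hence $\Delta=\frac12(\Delta+\Delta^\dag)$ is a finite sum of terms $\delta\,(xy^\dag+yx^\dag)$. Here $\delta$ is a positive multiple of such an exponential, $x=uw^ke_a$ with $|u|=1$, and $y=e_b$, where $e_a,e_b$ are coordinate vectors. Now
$$
 xy^\dag+yx^\dag=(x+y)(x+y)^\dag-e_ae_a^\dag-e_be_b^\dag ,
$$
and the negative terms are absorbed by $\epsilon I$ because $\delta=o(\epsilon)$.

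\smallskip
{\it Step 2: removal of the zeros.}
This is the usual reduction in spectral factorization, carried out over the principal ideal domain $\mathcal B=F(i)[w^{\pm1}]$. The kernel of $C$ is a direct summand. So, after a congruence by a matrix invertible over $\mathcal B$, we have $C=C'\oplus0$ with $\det C'\ne0$.

Suppose that $\det C'(\xi)=0$ for some $\xi\in\Tor_\Lambda$, and let $\pi$ be the minimal polynomial of $\xi$ over $F(i)$. Since $\pi^\dag(\xi)=0$, the primes $\pi$ and $\pi^\dag$ of $\mathcal B$ are associated. Take a Smith form $C'=U_1DU_2$, ordered so that $\pi$ divides $D_{11}$. After congruence by $U_2^{-1}$, the first column of $C'$ is divisible by $\pi$ and its first row by $\pi^\dag$. The entry $C'_{11}$ is non-negative on $\Tor_\Lambda$, so it has a multiple zero at $\xi$, and $\pi\pi^\dag$ divides it. Thus
$$
 C'=D_\pi^\dag\,C''D_\pi,\qquad D_\pi=\diag(\pi,1,\dots,1),
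$$
where $C''$ is a matrix over $\mathcal B$, non-negative on $\Tor_\Lambda$, whose determinant has fewer prime factors.

After finitely many steps we get $C=U^\dag C_*U$ over $\mathcal B$, with $C_*>0$ on $\Tor_\Lambda$. Choose $0\prec h\in\RR_0$ such that $hU$ and $hC_*$ have entries in $\mathcal B_0$. Applying Step 1 to $hC_*$ proves the lemma with $q=h^3$.

\smallskip
{\it Step 3: the scalar case.}
Let $\gamma_1,\dots,\gamma_r$ be a basis of the group generated by the exponents of $C$. Then $C$ belongs to the Laurent polynomial ring
$$
 \mb C[e^{\pm\gamma_1t},\dots,e^{\pm\gamma_rt},w^{\pm1}]\subset\mathcal B_0,
$$
which has unique factorization. If $C(\xi)=0$ with $\xi\in\Tor_\Lambda$, some prime factor $\pi$ of $C$ in this ring vanishes at $\xi$. By Gauss's lemma, $\xi$ is a simple root of $\pi$, and $\pi$ divides every element of the ring that vanishes at $\xi$. In particular it divides $\pi^\dag$ and $C/\pi$, so $C=\pi\pi^\dag C''$ within the ring. Iterating, we get $C=|g|^2C_*$ with $g,C_*\in\mathcal B_0$ and $C_*>0$ on $\Tor_\Lambda$. Step 1 finishes the proof.
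\end{proof}

\section{From large times to all times}
\label{app:patch}

\begin{proof}[Proof of Lemma~\ref{lem:patch}]
Put $x=e^{-t}$. Since $\det C$ is analytic and not identically zero, $C(t)\ge c\,t^kI$ for small $t>0$, with some $c>0$ and some integer $k\ge0$. Also $C(t)\ge x^\kappa I$ for large $t$. Hence, for small $\epsilon\in(0,1)$,
$$
 C'=C-\mu I\ge0\quad\text{on }[0,\infty),
 \qquad \mu=\epsilon\,x^\kappa(1-x)^k .
$$
Since $x^\kappa-\mu\succ0$, we can enlarge the given sum to write $C'=\sum_jq_jv_jv_j^\dag$, with all the $q_j\in\RR$ positive on some interval $[T,\infty)$.

By Rellich's theorem \cite[Sect.~II.6]{Kato}, $C'=\sum_i\lambda_iw_iw_i^\dag$ on $[0,T+2]$, with real-analytic eigenvalues $\lambda_i\ge0$ and eigenvectors $w_i$. Let $0\le\chi\le1$ be a smooth function equal to $1$ on $[0,T]$ and to $0$ on $[T+1,\infty)$. Cut off the $w_i$ smoothly beyond $T+1$. Combining the two representations with the factors $1-\chi$ and $\chi$ gives
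$$
 C'=\sum_lg_l\,h_lh_l^\dag\quad\text{on }[0,\infty).
$$
Here $g_l\ge0$ and $h_l$ are smooth. For large $t$, each $g_l$ agrees with an element of $\RR$ and each $h_l$ with an exponential polynomial.

A smooth function $\varphi$ on $[0,\infty)$ which vanishes for large $t$ is a smooth function of $x\in[0,1]$. Given an integer $L$ and $0<\eta<1$, it can be approximated by a polynomial in $x$ with error at most
$$
 e=\eta\,x^L(1-x)^L .
$$
To see this, subtract the Hermite interpolant of order $L$ at the two endpoints, divide by $x^L(1-x)^L$ and use the Weierstrass theorem. In this way we obtain exponential polynomials $\tilde h_l$ and, adding $2e$ to the approximation, elements $\tilde g_l\in\RR$ with
$$
 \|\tilde h_l-h_l\|\le e,\qquad e\le\tilde g_l-g_l\le3e .
$$
The $\tilde g_l$ are positive on $(0,\infty)$ and have real exponents, so they are admissible. Since $g_l$ and $h_l$ grow at most exponentially, the exponential polynomial $\Delta=C'-\sum_l\tilde g_l\tilde h_l\tilde h_l^\dag$ satisfies
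$$
 \|\Delta\|\le A\,\eta\,x^{L-A}(1-x)^L,
$$
with $A$ independent of $L$ and $\eta$.

It remains to represent $\mu I+\Delta$. Fix constant vectors $z_i$ such that the $z_iz_i^\dag$ span the Hermitian matrices and add up to $I$. They are obtained from any spanning family by a congruence. Fix also real linear functionals $\ell_i$ with $X=\sum_i\ell_i(X)z_iz_i^\dag$ for every Hermitian $X$. Then
$$
 C=\sum_l\tilde g_l\,\tilde h_l\tilde h_l^\dag
 +\sum_i\bigl(\mu+\ell_i(\Delta)\bigr)z_iz_i^\dag .
$$
Take $L$ large and then $\eta$ small, so that $|\ell_i(\Delta)|\le x\mu/2$ on $[0,\infty)$. Then $\mu+\ell_i(\Delta)>0$ on $(0,\infty)$. Moreover, the exponents of $\ell_i(\Delta)$ are the poles of its Laplace transform, so their real parts are at most $-\kappa-1$. Hence $-\kappa$ is the only exponent of $\mu+\ell_i(\Delta)$ with maximal real part, and these coefficients are admissible too.
\end{proof}

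\begin{thebibliography}{99}

\bibitem{ACOW} S. Almagor, D. Chistikov, J. Ouaknine, J. Worrell, O-minimal invariants for discrete-time dynamical systems, ACM Trans. Comput. Log. 23 (2022).

\bibitem{ADFB} B.D.O. Anderson, M. Deistler, L. Farina, L. Benvenuti, Nonnegative realization of a linear system with nonnegative impulse response, IEEE Trans. Circuits Systems I 43 (1996) 134--142.

\bibitem{APSS} S. Attal, F. Petruccione, C. Sabot, I. Sinayskiy, Open quantum random walks, J. Stat. Phys. 147 (2012) 832--852.

\bibitem{Berstel} J. Berstel, Sur les p\^oles et le quotient de Hadamard de s\'eries N-rationnelles, C. R. Acad. Sci. Paris 272 (1971) 1079--1081.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.

\bibitem{BGVW} J. Bourgain, F.A. Gr\"unbaum, L. Vel\'azquez, J. Wilkening, Quantum recurrence of a subspace and operator-valued Schur functions, Comm. Math. Phys. 329 (2014) 1031--1067.

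\bibitem{Choi} M.-D. Choi, Completely positive linear maps on complex matrices, Linear Algebra Appl. 10 (1975) 285--290.

\bibitem{Dritschel} M.A. Dritschel, On factorization of trigonometric polynomials, Integral Equations Operator Theory 49 (2004) 11--42.

\bibitem{EP} A.J. Engler, A. Prestel, {\it Valued Fields}, Springer, 2005.

\bibitem{FLW} M. Fanizza, J. Lumbreras, A. Winter, Quantum theory in finite dimension cannot explain every general process with finite memory, Comm. Math. Phys. 405 (2024) 50.

\bibitem{FNW} M. Fannes, B. Nachtergaele, R.F. Werner, Finitely correlated states on quantum spin chains, Comm. Math. Phys. 144 (1992) 443--490.

\bibitem{GLV} F.A. Gr\"unbaum, C.F. Lardizabal, L. Vel\'azquez, Quantum Markov chains: recurrence, Schur functions and splitting rules, Ann. Henri Poincar\'e 21 (2020) 189--239.

\bibitem{GV} F.A. Gr\"unbaum, L. Vel\'azquez, A generalization of Schur functions: applications to Nevanlinna functions, orthogonal polynomials, random walks and unitary and open quantum walks, Adv. Math. 326 (2018) 352--464; arXiv:1702.04032.

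\bibitem{GVWW} F.A. Gr\"unbaum, L. Vel\'azquez, A.H. Werner, R.F. Werner, Recurrence for discrete time unitary evolutions, Comm. Math. Phys. 320 (2013) 543--569.

\bibitem{KOE} T. Katayama, M. Okamoto, H. Enomoto, Characterization of the structure-generating functions of regular sets and the DOL growth functions, Inform. and Control 36 (1978) 85--101.

\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Lindblad} G. Lindblad, On the generators of quantum dynamical semigroups, Comm. Math. Phys. 48 (1976) 119--130.

\bibitem{MW} A. Monr\`as, A. Winter, Quantum learning of classical stochastic processes: the completely positive realization problem, J. Math. Phys. 57 (2016) 015219.

\bibitem{OC} C.A. O'Cinneide, Characterization of phase-type distributions, Comm. Statist. Stochastic Models 6 (1990) 1--57.

\bibitem{Rosenblum} M. Rosenblum, Vectorial Toeplitz operators and the Fej\'er--Riesz theorem, J. Math. Anal. Appl. 23 (1968) 139--147.

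\bibitem{Sch-surfaces} C. Scheiderer, Sums of squares on real algebraic surfaces, Manuscripta Math. 119 (2006) 395--410.

\bibitem{Sch-shadows} C. Scheiderer, Spectrahedral shadows, SIAM J. Appl. Algebra Geom. 2 (2018) 26--44.

\bibitem{Soittola} M. Soittola, Positive rational sequences, Theoret. Comput. Sci. 2 (1976) 317--322.

\end{thebibliography}

\end{document}
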